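\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Globally controlled qudit graphs]{Dynamical Lie algebras of globally controlled qudit graphs}
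\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite connected graph of maximum degree $\Delta$ with a $d$-level quantum system at each vertex, and let $\fg(\Gamma,d)$ be the Lie algebra generated by the global one-site fields and the global Ising coupling. Hu et al.\ conjectured, for $d=2$, that the automorphisms of $\Gamma$ are the only obstruction to the universality of such a system. Gargiulo, Menta, Giovannetti and Zeier disproved this by exhibiting hidden symmetries. We prove that there are no hidden symmetries, on any graph, as soon as $d>3\Delta$. In this range the commutant of $\fg(\Gamma,d)$ is the group algebra of $\Aut(\Gamma)$, and $\fg(\Gamma,d)$ is the sum of the special linear algebras of all symmetry sectors and a center of dimension one or two. In particular, the system is universal if and only if $\Gamma$ is asymmetric. We also construct, for every $d$, infinitely many asymmetric graphs of degree $2d$ which are not universal. Thus the local dimension from which on the conjectured criterion holds is linear in $\Delta$ and independent of the number of vertices.
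\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Lie algebras of quantum spin systems under global control. In such a system a control pulse acts in the same way on every vertex, or on every edge, of a graph, and no site is addressed on its own. The idea of computing with global pulses goes back to Lloyd \cite{L} and Benjamin \cite{Be}. The unitary operators that can be produced are determined by the Lie algebra generated by the controls, which is called the dynamical Lie algebra (see \cite{D}). It commutes with the automorphisms of the graph, and the basic problem is to decide whether there is any further restriction. Here we solve this problem for all connected graphs whose degrees are less than a third of the local dimension, and we show that a linear bound of this kind is necessary.

We begin with the definition. Let $\Gamma$ be a finite connected simple graph with vertex set $V$, where $n=|V|\ge 2$, and with maximum degree $\Delta$. For an integer $d\ge 2$ put $\CH=(\C^d)^{\ot V}$, and write $A_v$ for a matrix $A\in\gl_d$ acting on the factor $v$. The global fields and the global Ising coupling are the operators
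\begin{equation}\label{gens}
F(A)=\sum_{v\in V}A_v\quad (A\in\gl_d),\qquad H=\sum_{\text{edges }\{u,v\}}Z_uZ_v,
\end{equation}
where $Z=\operatorname{diag}(\frac{d-1}{2},\frac{d-3}{2},\dots,-\frac{d-1}{2})$ is the spin operator. We denote by $\fg(\Gamma,d)$ the complex Lie algebra that they generate. It is closed under adjoints, and its skew-Hermitian part is the dynamical Lie algebra. The system, possibly with some additional Hermitian controls, is called \emph{universal} if its controls generate $\gl(\CH)$. The group $G=\Aut(\Gamma)$ permutes the tensor factors, and $\fg(\Gamma,d)$ lies in the algebra
\[
\CE=\End_G(\CH).
\]

The earlier results concern qubits, that is, $d=2$. Hu et al.\ \cite{H} proved that a path becomes universal when any control that breaks its reflection is added. They conjectured that the same holds on every connected graph, with the reflection replaced by the non-trivial automorphisms (see \cite[Conjecture 1]{GMGZ}). Complete graphs were studied in \cite{AD,KLC}, and it follows from the work of Mao, Yuan, Allcock and Zhang \cite{MYAZ} that almost all graphs are universal. However, Gargiulo, Menta, Giovannetti and Zeier \cite{GMGZ} found by computer asymmetric graphs on at most nine vertices which have \emph{hidden symmetries}, that is, operators outside the span of $G$ commuting with all the controls. They also observed that an additional control may break every automorphism and still commute with a non-scalar linear combination of automorphisms. They asked how rare hidden symmetries are, whether the $G$-invariant operators are generated in their absence, and which conditions characterize universality over all graphs.

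We answer these questions for all graphs when $d>3\Delta$. In this range we prove that the commutant of $\fg(\Gamma,d)$ is exactly the group algebra $\C[G]$, and that
\begin{equation}\label{main}
\fg(\Gamma,d)=[\CE,\CE]+\C\,\Id+\C H .
\end{equation}
The first statement is an analog of Schur--Weyl duality, in which the symmetric group is replaced by $\Aut(\Gamma)$ and the diagonal action of $\gl_d$ is supplemented by a single operator. The second says that every $G$-invariant unitary operator can be produced, up to the relative phases of the symmetry sectors, and it determines these phases. Restrictions on the phases are a known consequence of locality; see \cite{KWC,ZZKS} for translations and \cite{M} for on-site symmetries. It follows from our results that the system with an additional field $\sum_v\alpha(v)A_v$, where $A$ is not a scalar, is universal if and only if no non-trivial automorphism preserves $\alpha$. This is the conjectured criterion. For instance, it holds with four qubits per vertex ($d=16$) on every connected graph of maximum degree at most $5$, whatever its size.

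In the other direction, we show that the criterion fails in every fixed dimension $d$, on infinitely many asymmetric $2d$-regular graphs. Let $d_0(\Delta)$ be the least integer such that all connected asymmetric graphs with degrees at most $\Delta$ are universal for all $d\ge d_0(\Delta)$. Then our results give
\[
\Delta/2<d_0(\Delta)\le 3\Delta+1\qquad(\Delta\ge 4).
\]
Moreover, \eqref{main} can fail for $d=\Delta$. We do not determine the optimal constants, and we obtain no combinatorial criterion for qubits.

The usual way to compute with global pulses is to reserve some states for a pointer, or control unit, and to move the pointer through the system \cite{L,Be}. We use a pointer too, but by itself it gives control only over an encoded subspace. In a general basis vector of $\CH$ each of the $d$ states occurs at many vertices, so that no state is free to serve as a pointer, and a global operator acts at all these vertices at once. The main part of our proof deals with this difficulty. We keep a region of the graph in a known state, allow arbitrary states outside it, and shrink the region one vertex at a time. Before a vertex is released, the interior of the region is rewritten in states which do not occur next to that vertex. The vertex can then be recognized by the absence of these states among its neighbors.

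The paper is organized as follows. In Section 2 we produce the elements of $\fg(\Gamma,d)$ that will be needed. In Section 3 we give a way to pass from the associative algebra to the Lie algebra. Our main results are Theorems \ref{comm} and \ref{lie}, Corollary \ref{univ} and Theorem \ref{dark} in Section 4. The first three rest on a cyclicity statement, Theorem \ref{cyc}, which is proved in Section 5.

Throughout, $\N$ is the set of non-negative integers, $A^*$ is the adjoint of an operator $A$, and $u\sim v$ means that the vertices $u$ and $v$ are adjacent.

\section{The Lie algebras $\fg(\Gamma,d)$}

In this section we fix the notation and show that $\fg=\fg(\Gamma,d)$ contains certain conditional operations. We write $\CA$ for the associative algebra generated by $\fg$.

We index the standard orthonormal basis of $\C^d$ by the set $I=\{0,1,\dots,d-1\}$, whose elements are called \emph{letters}. The matrix unit $e_{ba}$ sends the letter $a$ to the letter $b$. The standard basis of $\CH$ consists of the \emph{configurations} $x:V\to I$, and $G$ acts on them by $gx=x\circ g^{-1}$. We denote by $x^{v\to b}$ the result of replacing the letter of $x$ at $v$ by $b$. For $A,B\in\gl_d$ set
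\[
C(A,B)=\sum_{(u,v):\,u\sim v}A_uB_v,
\]
where the sum is over ordered pairs. Then $C$ is symmetric and bilinear, $H=\frac12C(Z,Z)$, and
\begin{equation}\label{bracket}
[F(A),C(B,B')]=C([A,B],B')+C(B,[A,B']).
\end{equation}

Two standard facts will be used repeatedly. First, for $\gamma=\exp A\in\mathrm{GL}_d$ the operator $\gamma^{\ot V}=\exp F(A)$ belongs to $\CA$ and normalizes $\fg$. Secondly, if a Lie algebra of operators contains $Y$ and some commuting diagonalizable operators $D_i$, then it contains the components of $Y$ in the joint eigenspaces of the $\ad D_i$. This is the usual consequence of the invertibility of Vandermonde matrices.

Let $\fh$ be the space of traceless diagonal matrices. For $X\in\fh$ we write $X(a)$ for its $a$-th diagonal entry, and we put $h_{ab}=e_{aa}-e_{bb}$.

\begin{lem}\label{traceless}
For all $A,B\in\fsl_d$, one has $C(A,B)\in\fg$.
\end{lem}

\begin{proof}
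Let $X$ be obtained from $Z$ by permuting the diagonal entries, so that $C(X,X)\in\fg$. For $a\ne b$ we have
\[
[F(e_{ab}),C(X,X)]=2(X(b)-X(a))\,C(e_{ab},X),
\]
and $X(a)\neq X(b)$. Since these $X$ span $\fh$, we get $C(e_{ab},X)\in\fg$ for all $X\in\fh$. Taking the bracket with $F(e_{ba})$, we obtain $C(h_{ab},X)\in\fg$ whenever $X\in\fh$ and $X(a)=X(b)$.

We claim that the products $h_{ab}\cdot X$ with $X(a)=X(b)$, together with $Z\cdot Z$, span the symmetric square of $\fh$. Suppose that a symmetric bilinear form $(X,Y)\mapsto\tr(\theta(X)Y)$, with $\theta\in\End(\fh)$, vanishes on them. Then each $h_{ab}$ is an eigenvector of $\theta$. As $h_{ab}+h_{bc}=h_{ac}$, the map $\theta$ is a scalar, and this scalar is zero because $\tr Z^2\ne0$. This proves the claim.

Hence $C(X,X)\in\fg$ for all $X\in\fh$. By conjugation the same holds for all diagonalizable $X\in\fsl_d$, and by density for all $X\in\fsl_d$. The lemma follows by polarization.
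\end{proof}

For distinct letters $a,b$ and $\mu=(\mu_c)\in\N^I$, we define an operator $R_{ba}^\mu$ by
\[
R^\mu_{ba}\,x=\sum_v x^{v\to b},
\]
where $v$ runs over the vertices which carry the letter $a$ and have exactly $\mu_c$ neighbors carrying the letter $c$, for every $c\in I$. Put $|\mu|=\sum_c\mu_c$. Then $R^\mu_{ba}=0$ unless $|\mu|\le\Delta$.

\begin{lem}\label{flips}
Assume that $d>\Delta$. Then $\fg$ contains all the operators $R^\mu_{ba}$, and it contains $C(A,B)$ for all $A,B\in\gl_d$.
\end{lem}

\begin{proof}
The operators $C(h_{ab},X)$, $X\in\fh$, are diagonal and belong to $\fg$. When the letter of a configuration $x$ at $v$ changes from $a$ to $b$, the eigenvalue of $C(h_{ab},X)$ increases by $\sum_{u\sim v}Y(x(u))$, where
\[
Y=-2X-(X(a)-X(b))h_{ab}.
\]
Therefore
\[
[C(h_{ab},X),R^\mu_{ba}]=\Big(\sum_c\mu_cY(c)\Big)R^\mu_{ba}.
\]
The map $X\mapsto Y$ is an automorphism of $\fh$, since its eigenvalues are $-2$ or $-4$. So the joint eigenvalue of $R^\mu_{ba}$ determines $\mu$ up to a multiple of $(1,\dots,1)$. If $|\mu|\le\Delta<d$, then the least entry of $\mu$ is zero, and $\mu$ is determined completely. Thus the $R^\mu_{ba}$ are the eigencomponents of $F(e_{ba})=\sum_\mu R^\mu_{ba}$, and they lie in $\fg$.

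It follows that $C(e_{ba},1)=\sum_\mu|\mu|R^\mu_{ba}\in\fg$. By conjugation, $C(A,1)\in\fg$ for all $A\in\fsl_d$. Finally, $C(1,1)$ is a multiple of $F(1)$, and Lemma \ref{traceless} gives the rest.
\end{proof}

We also need a configuration with no symmetry. Fix an order $v_1,\dots,v_n$ of $V$ given by a breadth-first search. For $v\ne v_1$, the first neighbor of $v$ in this order is called the \emph{parent} of $v$ and is denoted by $p(v)$. We call $v$ a \emph{child} of $p(v)$. The parent of $v$ precedes $v$, and $v_1<v<w$ implies $p(v)\le p(w)$. The next lemma is a form of the greedy labeling that bounds the distinguishing number of a connected graph by $\Delta+1$ \cite{CT,KWZ}.

\begin{lem}\label{label}
There is a map $\tau:V\to\{0,1,\dots,\Delta\}$ such that $\tau^{-1}(0)=\{v_1\}$ and each $v\ne v_1$ is the only neighbor of $p(v)$ with the label $\tau(v)$. No non-trivial element of $G$ preserves $\tau$.
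\end{lem}

\begin{proof}
Put $\tau(v_1)=0$. For $v=v_2,\dots,v_n$ in turn, choose $\tau(v)\in\{1,\dots,\Delta\}$ different from the labels of the neighbors of $p(v)$ that precede $v$. There are at most $\Delta-1$ of these. If $w>v$ is a neighbor of $p(v)$, then $p(w)\le p(v)\le p(w)$. So $p(w)=p(v)$, and $\tau(w)$ is chosen different from $\tau(v)$. An automorphism which preserves $\tau$ fixes $v_1$, and it fixes $v$ whenever it fixes $p(v)$.
\end{proof}

\section{From associative algebras to Lie algebras}

Let $\Sigma$ be a set of operators on $\CH$ which is closed under adjoints. We denote by $\fl$ the complex Lie algebra and by $\CB$ the unital associative algebra generated by $\Sigma$. In this section we give conditions under which a large part of $\CB$ lies in $\fl$. The argument is a Peirce decomposition, of the kind used to find coordinates for root graded Lie algebras \cite{BM}.

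Suppose that $\Id=P_1+P_2+P_3$, where the $P_i$ are mutually orthogonal projections and $P_1\neq0$. Write $A_{ij}=P_iAP_j$ for an operator $A$, and put
\[
\fl_{ij}=\{A\in\fl\mid A=A_{ij}\}.
\]

\begin{lem}\label{corner}
Assume the following conditions.
\begin{enumerate}
\item[(i)] There is a Hermitian operator $D\in\fl$ such that $P_1+P_2$ is the projection onto the eigenspace of its largest eigenvalue.
\item[(ii)] There is an operator $X\in\fl$ with $X^*X=P_1$ and $XX^*=P_2$.
\item[(iii)] With $X_1=X$ and $X_2=P_2$, one has $(X_iAX_j^*)\,\fl_{21}\subset\fl_{21}$ for all $A\in\Sigma$ and $i,j\in\{1,2\}$.
\end{enumerate}
Then $\fl$ contains $(\Id-P_1)\CB P_1$ and $P_1\CB(\Id-P_1)$.
\end{lem}

\begin{proof}
The Lie algebra $\fl$ is closed under adjoints, so it contains $J=[X,X^*]=P_2-P_1$. The operator $\ad J$ has the eigenvalue $\pm2$ on the blocks $(2,1)$ and $(1,2)$. It has the eigenvalue $1$ on the blocks $(2,3)$ and $(3,1)$, the eigenvalue $-1$ on the blocks $(1,3)$ and $(3,2)$, and the eigenvalue $0$ on the diagonal blocks. The eigenvalues of $\ad D$ are positive on the blocks $(1,3)$ and $(2,3)$, and negative on the blocks $(3,1)$ and $(3,2)$. Hence, for $A\in\fl$,
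\[
A_{ij}\in\fl_{ij}\quad(i\ne j),\qquad A_{11}+A_{22}+A_{33}\in\fl .
\]
Moreover, if $i,j,k$ are distinct, then $\fl_{ij}\fl_{jk}\subset\fl_{ik}$, because such a product equals the corresponding commutator. Since $X\in\fl_{21}$ and $X^*\in\fl_{12}$, it follows that
\begin{equation}\label{blocks}
P_3AX_i^*\in\fl_{32},\qquad X_iAP_3\in\fl_{23}\qquad(A\in\fl,\ i=1,2).
\end{equation}

Consider the space
\[
\CM=X_1^*\fl_{21}+X_2^*\fl_{21}+\fl_{31}.
\]
It contains $P_1=X^*X$. We show that $A\CM\subset\CM$ for every $A\in\Sigma$. For $Y\in\fl_{21}$ and $j=1,2$, we have
\[
AX_j^*Y=\sum_{i=1,2}X_i^*(X_iAX_j^*)Y+(P_3AX_j^*)Y,
\]
which lies in $\CM$ by (iii) and \eqref{blocks}. For $Y\in\fl_{31}$, we have
\[
AY=\sum_{i=1,2}X_i^*(X_iAP_3)Y+[A_{11}+A_{22}+A_{33},Y]+YA_{11}.
\]
The sum lies in $\CM$ by \eqref{blocks}, and the commutator lies in $\fl_{31}$. By (iii),
\[
YA_{11}=(YX^*)\big((XAX^*)X\big)\in\fl_{32}\fl_{21}\subset\fl_{31}.
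\]
Thus $\CB P_1\subset\CM$, and so $(\Id-P_1)\CB P_1\subset\fl_{21}+\fl_{31}$. The other inclusion is obtained by taking adjoints.
\end{proof}

We will combine Lemma \ref{corner} with the following elementary fact. If $P\ne0,\Id$ is an idempotent operator on a finite dimensional space $M$, then $(\Id-P)\End(M)P$ and $P\End(M)(\Id-P)$ generate the Lie algebra $\fsl(M)$. The operator $X$ will be supplied by the next lemma.

\begin{lem}\label{string}
Let $N,h\in\gl_d$ satisfy $N^2=0$ and $[h,N]=\kappa N$ with $\kappa\ne0$. If $C(h,N)\in\fg$, then $N^{\ot V}\in\fg$.
\end{lem}

\begin{proof}
For $S\subset V$ put $N_S=\prod_{v\in S}N_v$. For $u\ne v$, the commutator $[h_uN_v,N_S]$ equals $\kappa N_{S\cup\{v\}}$ if $u\in S$ and $v\notin S$, and it is zero otherwise. Therefore
\[
(\ad C(h,N))^{n-1}F(N)=\kappa^{n-1}c\,N_V .
\]
Here $c$ counts the ways of growing $V$ from one vertex by successively adding a new vertex along an edge. As $\Gamma$ is connected, $c>0$.
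\end{proof}

For a general set of controls, irreducibility does not imply universality, and one has to examine the commutant of the tensor square \cite{ZS}. For the controls \eqref{gens} this is not needed, in any dimension.

\begin{prop}\label{irr}
Let $d\ge2$, and let $\CK$ be a set of Hermitian operators on $\CH$. Then $\fg$ and $\CK$ generate the Lie algebra $\gl(\CH)$ if and only if their common commutant is $\C\,\Id$.
\end{prop}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $\Sigma$ consist of $\CK$ and the operators \eqref{gens}. Then $\CB=\End(\CH)$. Let $P_1$ and $P_2$ be the projections onto the constant configurations with the letters $0$ and $d-1$. Since $\Gamma$ is connected, $D=H$ satisfies condition (i) of Lemma \ref{corner}. Lemmas \ref{traceless} and \ref{string}, with $N=e_{d-1,0}$ and $h=Z$, show that $X=N^{\ot V}$ satisfies (ii). Condition (iii) holds because $P_2$ has rank one. Hence $\fl$ contains $\fsl(\CH)$. It also contains $F(1)=n\,\Id$.
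\end{proof}

\section{Structure of $\fg(\Gamma,d)$}

In this section we determine the commutant of $\fg$ and the Lie algebra $\fg$ itself when $d>3\Delta$. We then show what goes wrong for smaller $d$.

Assume for now that $d>3\Delta$. We regard the labeling $\tau$ of Lemma \ref{label} as a configuration. The letters $0,\dots,\Delta$ will be called \emph{low}, and the letter $2\Delta+1\in I$ will be denoted by $\star$ and used as a pointer. For low letters $b,c$, put
\[
M_{bc}=C(e_{b\star},e_{\star c})\in\fg .
\]
This operator moves a pointer to an adjacent vertex carrying $c$ and leaves the letter $b$ behind, summed over all ways of doing so.

Everything depends on the following theorem, whose proof is postponed to Section 5.

\begin{thm}\label{cyc}
If $d>3\Delta$, then $\CA\tau=\CH$.
\end{thm}

An operator which commutes with $\CA$ is therefore determined by its value on $\tau$. The next lemma locates this value.

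\begin{lem}\label{orbit}
Assume that $d>3\Delta$. If $T$ commutes with $\CA$, then $T\tau$ is a linear combination of the configurations $g\tau$, $g\in G$.
\end{lem}

\begin{proof}
Write $T(y,x)$ for the coefficient of $y$ in $Tx$. Since $T$ commutes with every $F(e_{cc})$, this coefficient vanishes unless each letter occurs equally often in $x$ and in $y$. Fix $y$ with $t=T(y,\tau)\ne0$. Then $y$ has only low letters, and the letter $0$ occurs in it exactly once. Put
\[
f(w,v)=T(y^{w\to\star},\tau^{v\to\star})\qquad(v,w\in V).
\]
Note that $f(w,v)=0$ unless $y(w)=\tau(v)$.

Apply the equality $F(e_{c\star})T=TF(e_{c\star})$, with $c=\tau(v)$, to $\tau^{v\to\star}$, and compare the coefficients of $y$. This gives
\begin{equation}\label{f1}
\sum_{w\in V}f(w,v)=t .
\end{equation}
Next, fix $u,w\in V$, and put $b=\tau(u)$ and $c=y(w)$. We have
\[
M_{bc}\,\tau^{u\to\star}=\sum_{v\sim u,\ \tau(v)=c}\tau^{v\to\star}.
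\]
The configurations whose images under $M_{bc}$ involve $y^{w\to\star}$ are the $y^{s\to\star}$ with $s\sim w$ and $y(s)=b$, and in each case the coefficient is $1$. Comparing the coefficients of $y^{w\to\star}$ in $TM_{bc}\tau^{u\to\star}=M_{bc}T\tau^{u\to\star}$, we obtain
\begin{equation}\label{f2}
\sum_{v\sim u}f(w,v)=\sum_{s\sim w}f(s,u).
\end{equation}

We show by induction along the order of $V$ that for each $v$ there is a vertex $\pi(v)$ with
\[
f(w,v)=t\,\delta_{w,\pi(v)}\qquad(w\in V).
\]
For $v=v_1$ this follows from \eqref{f1}, as only one vertex $w$ has $y(w)=0$. Let $v\ne v_1$ and $u=p(v)$. If $y(w)=\tau(v)$, then by Lemma \ref{label} the left side of \eqref{f2} equals $f(w,v)$. By induction, the right side is $t$ or $0$. Thus $f(w,v)\in\{0,t\}$ for all $w$, and \eqref{f1} completes the induction.

Now \eqref{f2} says that $\pi$ maps the neighbors of each vertex $u$ bijectively onto the neighbors of $\pi(u)$. Since $\Gamma$ is connected, $\pi$ is surjective. So $\pi$ is a bijection, and $\pi\in G$. Finally $y(\pi(v))=\tau(v)$ for all $v$, that is, $y=\pi\tau$.
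\end{proof}

We can now state our first main result.

\begin{thm}\label{comm}
Assume that $d>3\Delta$. Then the group algebra $\C[G]$ acts faithfully on $\CH$ and is the commutant of $\fg(\Gamma,d)$. Moreover, $\CA=\CE$.
\end{thm}

\begin{proof}
The action is faithful because the configurations $g\tau$ are distinct. Let $T$ commute with $\CA$. By Lemma \ref{orbit}, there is an element $T'\in\C[G]$ with $T\tau=T'\tau$. The operator $T-T'$ commutes with $\CA$ and kills $\tau$, so it is zero by Theorem \ref{cyc}. As $\CA$ is a unital algebra closed under adjoints, the double commutant theorem gives $\CA=\CE$.
\end{proof}

Decompose $\CH=\bigoplus_\lambda M_\lambda\ot L_\lambda$, where $L_\lambda$ runs over the irreducible $G$-modules and $M_\lambda$ is the multiplicity space. Every $M_\lambda$ is non-zero, since the orbit of $\tau$ spans a regular representation. We have
\[
\CE=\bigoplus_\lambda\End(M_\lambda),\qquad[\CE,\CE]=\bigoplus_\lambda\fsl(M_\lambda).
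\]
Let $k(G)$ be the number of conjugacy classes of $G$. For $g\in G$, let $c(g)$ be the number of cycles of $g$ on $V$, and let $m(g)$ be the number of edges whose two ends lie in the same cycle.

\begin{thm}\label{lie}
Assume that $d>3\Delta$. Then
\[
\fg(\Gamma,d)=\bigoplus_\lambda\fsl(M_\lambda)+\C\,\Id+\C H .
\]
Its center has dimension $\epsilon=1$ if $m(g)=0$ for all $g\in G$, and dimension $\epsilon=2$ otherwise. Hence
\[
\dim\fg(\Gamma,d)=\frac1{|G|}\sum_{g\in G}d^{2c(g)}-k(G)+\epsilon .
\]
\end{thm}

\begin{proof}
We apply Lemma \ref{corner} to the set $\Sigma$ of the operators \eqref{gens}. Then $\fl=\fg$, and $\CB=\CE$ by Theorem \ref{comm}. Put
\[
N=\sum_{c=0}^{\Delta}e_{c+\Delta+1,\,c},\qquad q_1=N^*N,\qquad q_2=NN^*,\qquad P_i=q_i^{\ot V}\quad(i=1,2).
\]
Thus $q_1$ and $q_2$ are the projections onto the disjoint sets of letters $\{0,\dots,\Delta\}$ and $\{\Delta+1,\dots,2\Delta+1\}$. The operator $D=C(q_1,q_1)+C(q_2,q_2)$ lies in $\fg$ by Lemma \ref{flips}. Its eigenvalue on a configuration is twice the number of edges whose two letters both belong to the first set or both belong to the second. Since $\Gamma$ is connected, condition (i) holds. By Lemmas \ref{flips} and \ref{string}, with $h=q_2$, the operator $X=N^{\ot V}$ satisfies (ii).

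We check (iii). An element $A\in\Sigma$ changes at most one letter and $n\ge2$, so $X_iAX_j^*=0$ for $i\ne j$. Let $i=j$, and put $N_1=N$ and $N_2=q_2$. For $B\in\gl_d$ write $\tilde B=N_iBN_i^*$. Then
\[
X_iF(B)X_i^*=F(\tilde B)P_2,\qquad X_iHX_i^*=\tfrac12C(\tilde Z,\tilde Z)P_2 .
\]
In both cases $X_iAX_i^*=\tilde AP_2$, where $\tilde A\in\fg$ commutes with $P_2$ and satisfies $P_1\tilde A=0$. For $Y\in\fl_{21}$ we get $X_iAX_i^*Y=[\tilde A,Y]\in\fl_{21}$, as required.

It follows that $\fg$ contains $(\Id-P_1)\CE P_1$ and $P_1\CE(\Id-P_1)$. The image of $P_1$ contains the orbit of $\tau$, and $X$ is a $G$-isomorphism from it onto the image of $P_2$. So $P_1$ and $P_2$ are non-zero in every factor $\End(M_\lambda)$, and $P_1$ is not the identity of any factor. Therefore $\fg\supset[\CE,\CE]$. For traceless $A$, the operator $F(A)$ lies in $[\CE,\CE]$. Thus $[\CE,\CE]+\C\,\Id+\C H$ is a Lie subalgebra of $\fg$ which contains the generators, and it equals $\fg$.

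An element $K\in\CE$ lies in $[\CE,\CE]$ if and only if $\tr(gK)=0$ for all $g\in G$. Summing over the configurations fixed by $g$ and using $\tr Z=0$, we find
\[
\tr(g)=d^{c(g)},\qquad\tr(gH)=d^{c(g)-1}\tr(Z^2)\,m(g).
\]
As $m(1)=0$, these two functions of $g$ are linearly dependent exactly when $m$ vanishes identically. This gives the dimension of the center. The last formula follows because $\dim\CE=|G|^{-1}\sum_g\tr(g)^2$ and $[\CE,\CE]$ has codimension $k(G)$ in $\CE$.
\end{proof}

Next we allow additional controls. By \cite[Result 2]{GMGZ}, one cannot expect to replace the group algebra by the group in part (i) below.

\begin{cor}\label{univ}
Assume that $d>3\Delta$.
\begin{enumerate}
\item[(i)] The system with an additional set $\CK$ of Hermitian controls is universal if and only if no non-scalar element of $\C[G]$ commutes with $\CK$.
\item[(ii)] Let $\alpha:V\to\R$, and let $A\in\gl_d$ be Hermitian and non-scalar. The system with the additional control $\sum_v\alpha(v)A_v$ is universal if and only if no non-trivial automorphism of $\Gamma$ preserves $\alpha$.
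\end{enumerate}
In particular, $\fg(\Gamma,d)=\gl(\CH)$ if and only if $\Aut(\Gamma)$ is trivial.
\end{cor}

\begin{proof}
Part (i) follows from Proposition \ref{irr} and Theorem \ref{comm}. For (ii), write $K(B)=\sum_v\alpha(v)B_v$. An automorphism which preserves $\alpha$ commutes with $K(A)$. Conversely, let $T=\sum_gt_gg$ commute with $K(A)$. The matrices $B$ such that $T$ commutes with $K(B)$ form a subspace of $\gl_d$ which is invariant under conjugation and contains $1$ and $A$. So $T$ commutes with every $K(B)$. Applying $[K(e_{\star\star}),T]=0$ to $\tau^{v\to\star}$, we get
\[
\sum_{g\in G}t_g\big(\alpha(gv)-\alpha(v)\big)\,g(\tau^{v\to\star})=0 .
\]
An automorphism which fixes $\tau^{v\to\star}$ also fixes $\tau$, so the configurations in this sum are distinct. Hence $t_g\neq0$ implies that $g$ preserves $\alpha$, and (ii) follows from (i).
\end{proof}

We now drop the assumption $d>3\Delta$. The obstruction for small $d$ comes from singlets. If $S$ is a set of $d$ vertices and $\omega_S$ spans $\bigwedge^d\C^d\subset(\C^d)^{\ot S}$, then
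\begin{equation}\label{singlet}
\sum_{v\in S}A_v\,\omega_S=(\tr A)\,\omega_S\qquad(A\in\gl_d).
\end{equation}
For example, let $\Gamma=K_{2,d}$ with $d\ge3$, so that $\Delta=d$ and $G=S_2\times S_d$. The space $S^2\C^d\ot\bigwedge^d\C^d$ is the isotypic component of a one-dimensional $G$-module, and $H$ vanishes on it by \eqref{singlet}. The image of $\fg$ on this sector has dimension at most $d^2$, which is less than the dimension of $\fsl(S^2\C^d)$. Thus Theorem \ref{lie} fails for $d=\Delta$.

Products of singlets are familiar exact eigenstates of frustrated spin systems \cite{SS}, and the hidden symmetry displayed in \cite{GMGZ} is expressed through singlet projections. We use them to obtain asymmetric examples in every dimension.

\begin{thm}\label{dark}
For every $d\ge2$ there are infinitely many connected $2d$-regular graphs $\Gamma$ such that $\Aut(\Gamma)$ is trivial and $\CH$ has a one-dimensional $\fg(\Gamma,d)$-submodule. These systems are not universal.
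\end{thm}

\begin{proof}
For fixed $r\ge3$, a uniformly random $r$-regular graph is connected and has trivial automorphism group with probability tending to $1$ as its order grows. It has girth at least $5$ with probability tending to a positive limit (see \cite{Bo,W}). So there are infinitely many connected asymmetric $2d$-regular graphs $\Lambda$ of girth at least $5$. Orient such a graph along an Euler circuit. For a vertex $j$ of $\Lambda$, let $S_j^-$ and $S_j^+$ be the sets of arcs entering and leaving $j$. Each has $d$ elements.

Let $\Gamma$ be the graph whose vertices are the arcs of $\Lambda$, two arcs being adjacent when the head of one is the tail of the other. Its edge set is the disjoint union of the complete bipartite graphs $\Gamma_j$ between $S_j^-$ and $S_j^+$. In particular, $\Gamma$ is connected and $2d$-regular, and
\[
H=\sum_j\Big(\sum_{u\in S_j^-}Z_u\Big)\Big(\sum_{v\in S_j^+}Z_v\Big).
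\]
The sets $S_j^+$ form a partition of $V$. By \eqref{singlet}, the vector $\omega=\bigotimes_j\omega_{S_j^+}$ is killed by $H$ and is an eigenvector of every $F(A)$. So $\C\omega$ is a submodule.

It remains to show that $\Gamma$ is asymmetric. Let $u_1u_2u_3u_4$ be a $4$-cycle in $\Gamma$, and let $j_i$ be the common end of the arcs $u_i$ and $u_{i+1}$, with indices modulo $4$. The arcs $u_i$ with $j_{i-1}\ne j_i$, if there are any, form a closed trail of length at most $4$ in the undirected graph $\Lambda$. This is impossible. Hence every $4$-cycle lies in a single $\Gamma_j$. Conversely, any two edges of $\Gamma_j$ lie on a common $4$-cycle. An automorphism $g$ of $\Gamma$ therefore permutes the subgraphs $\Gamma_j$. Two distinct subgraphs $\Gamma_i$ and $\Gamma_j$ have a common vertex exactly when $i$ and $j$ are adjacent, so $g$ induces an automorphism of $\Lambda$, which must be trivial. Each arc is the only common vertex of the two subgraphs belonging to its ends. Thus $g$ fixes every arc.
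\end{proof}

\section{Proof of Theorem \ref{cyc}}

In this section $d>3\Delta$, and we put $U=\CA\tau$. We will show in three lemmas that $U$ contains every configuration.

A \emph{pattern} is a map $\phi:S\to I$ defined on a subset $S\subset V$. We call $\phi$ \emph{good} if every configuration which extends $\phi$ lies in $U$. An extension of a good pattern is good. The configuration $\tau$ is good, and we have to prove that the empty pattern is good.

\begin{lem}\label{rename}
If $\phi:S\to I$ is good, then $\sigma\circ\phi$ is good for every map $\sigma:I\to I$.
\end{lem}

\begin{proof}
Consider the subspace
\[
U_S=\{\xi\in(\C^d)^{\ot S}\mid\xi\ot(\C^d)^{\ot(V\setminus S)}\subset U\}.
\]
A pattern on $S$ is good if and only if it lies in $U_S$. For $\gamma\in\mathrm{GL}_d$, the space $U$ is stable under $\gamma^{\ot V}$, and hence $U_S$ is stable under $\gamma^{\ot S}$. By continuity, this remains true for every matrix $\gamma$. Take $\gamma=\sum_ce_{\sigma(c),c}$.
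\end{proof}

For $1\le c\le\Delta$ put $c'=c+\Delta$, and call these letters \emph{primed}. The low letters, the primed letters and $\star$ are all distinct. For $1\le m\le n$, let $K_m=\{v_1,\dots,v_m\}$, and let $B_m$ be the set of vertices outside $K_m$ which have a neighbor in $K_m$. Equivalently, $B_m$ consists of the vertices outside $K_m$ whose parent lies in $K_m$. We define a pattern $\phi_m$ on $K_m\cup B_m$ by
\[
\phi_m(u)=\begin{cases}\tau(u),&u\in K_m,\\ \tau(u)',&u\in B_m.\end{cases}
\]
Note that $\phi_n=\tau$. The primed letters separate $K_m$ from the vertices on which we have no information, and this allows a pointer to move inside $K_m$.

\begin{lem}\label{pointer}
If $\phi_m$ is good, then $\phi_m^{u\to\star}$ is good for every $u\in K_m$.
\end{lem}

\begin{proof}
The letter $0$ occurs in $\phi_m$ only at $v_1$, so the case $u=v_1$ follows from Lemma \ref{rename}. Let $u\ne v_1$ and $p=p(u)$, and assume by induction that $\phi_m^{p\to\star}$ is good. Put $S=K_m\cup B_m$, and let $x\in U$ be any configuration extending $\phi_m^{p\to\star}$.

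The vector $M_{\tau(p)\tau(u)}x\in U$ has one term for each pair $(s,t)$ of adjacent vertices with $x(s)=\star$ and $x(t)=\tau(u)$. Inside $S$ these two letters occur only on $K_m$, and all neighbors of $K_m$ lie in $S$. Hence $s$ and $t$ are both inside $S$ or both outside $S$. If they are outside, the corresponding term extends $\phi_m^{p\to\star}$ and lies in $U$. If they are inside, then $s=p$, and $t=u$ by Lemma \ref{label}. Therefore the term belonging to $(p,u)$ lies in $U$ as well. It equals $\phi_m^{u\to\star}$ on $S$ and agrees with $x$ outside $S$. As $x$ is arbitrary outside $S$, the lemma follows.
\end{proof}

\begin{lem}\label{release}
Let $1\le m<n$. If $\phi_{m+1}$ is good, then $\phi_m$ is good.
\end{lem}

\begin{proof}
Put $v=v_{m+1}$, and let $W$ be the set of children of $v$. Then $v\in B_m$, and $K_{m+1}\cup B_{m+1}$ is the disjoint union of $K_m$, $B_m$ and $W$. The vertices of $W$ have distinct labels by Lemma \ref{label}. They have no neighbors in $K_m$, because $v$ is their first neighbor.

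For $W_0\subset W$, let $\psi_{W_0}$ be the pattern which equals $\phi_m$ on $K_m\cup B_m$ and takes the value $\tau(w)'$ at each $w\in W_0$. By Lemma \ref{pointer}, the pattern $\phi_{m+1}^{v\to\star}$ is good. Replacing $\star$ by $\tau(v)'$ and using Lemma \ref{rename}, we see that $\psi_W$ is good. Since $\psi_\emptyset=\phi_m$, it is enough to prove the following claim: if $\psi_{W_0}$ is good and $w\in W_0$, then $\psi_{W_0\setminus\{w\}}$ is good.

Let $S=K_m\cup B_m\cup W_0$, and fix a configuration $x$ extending $\psi_{W_0\setminus\{w\}}$. We must show that $x\in U$. Put $a=\tau(w)'$ and $b=x(w)$. If $a=b$, then $x$ extends $\psi_{W_0}$, so we may assume that $a\ne b$. Let $Y$ consist of $w$ and its neighbors outside $S$. Since $w$ has the neighbor $v\in S$, we have $|Y|\le\Delta$. There are $\Delta$ primed letters and $d\ge3\Delta+1$. So we can choose a set $Q$ of $\Delta+1$ letters such that
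\begin{equation}\label{avoid}
Q\ \text{contains no primed letter and no letter of}\ x(Y).
\end{equation}
Fix a bijection $\theta:\{0,\dots,\Delta\}\to Q$. Let $\psi$ be the pattern on $S$ obtained from $\psi_{W_0}$ by applying $\theta$ to the low letters. It is good by Lemma \ref{rename}. It has letters from $Q$ on $K_m$ and primed letters on $S\setminus K_m$. Let $\chi$ be the pattern on $S\cup Y$ which equals $\psi$ on $S$ and equals $x$ on $Y\setminus\{w\}$.

By Lemma \ref{flips}, the operator
\[
R=\sum_{\mu:\ \mu_c=0\text{ for all }c\in Q}R^\mu_{ba}
\]
lies in $\fg$. It changes $a$ to $b$ at a vertex which has no neighbor with a letter in $Q$. Let $y$ be any configuration extending $\chi$. Then $y\in U$, and so $Ry\in U$. We examine the terms of $Ry$.

A term arising at a vertex outside $S$ still extends $\psi$, and hence lies in $U$. A vertex of $S$ which carries the primed letter $a$ belongs to $B_m$ or to $W_0$. A vertex of $B_m$ has a neighbor in $K_m$, whose letter lies in $Q$, so it contributes no term. In $W_0$, the letter $a$ occurs only at $w$. Each neighbor of $w$ lies in $S\setminus K_m$ or in $Y$, so by \eqref{avoid} its letter is not in $Q$. Thus $w$ does contribute, and it is the only vertex of $S$ which does. We conclude that $y^{w\to b}\in U$. As $y$ was an arbitrary extension of $\chi$, the pattern $\chi^{w\to b}$ is good.

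Finally, let $\sigma:I\to I$ be equal to $\theta^{-1}$ on $Q$ and to the identity elsewhere. By \eqref{avoid}, the pattern $\sigma\circ\chi^{w\to b}$ is the restriction of $x$ to $S\cup Y$. It is good by Lemma \ref{rename}. Hence $x\in U$, which proves the claim and the lemma.
\end{proof}

We can now finish the proof of Theorem \ref{cyc}. The pattern $\phi_n=\tau$ is good, and repeated use of Lemma \ref{release} shows that $\phi_1$ is good. The domain of $\phi_1$ consists of $v_1$ and its neighbors, all of which are children of $v_1$. By Lemma \ref{label}, $\phi_1$ is injective. Consequently every pattern on this domain has the form $\sigma\circ\phi_1$ for some map $\sigma:I\to I$, and is good by Lemma \ref{rename}. Thus every configuration lies in $U$, that is, $\CA\tau=\CH$. \qed

\end{document}
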